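# A short proof of the Butucea–Comte oracle inequality for linear functionals in deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the main theorem of Butucea and Comte (2009), the oracle inequality for adaptive estimation of a linear functional in the convolution model. The estimator is unchanged, the constants become absolute, and the remainder is smaller. The proof evaluates one exponential moment and uses no tail bound. In a supplement we derive their pointwise lower bounds, in corrected form, from a single pair of densities. The same pair covers noise exponents $\rho>1$, which they left open.

## 1. The theorem

We observe $Z_i=X_i+\varepsilon_i$ for $1\le i\le n$, where $(X_i)$ and $(\varepsilon_i)$ are independent i.i.d. sequences. The density $g$ of $X_1$ is unknown. The density $f$ of $\varepsilon_1$ is known, and $f^*(t)=\int e^{ity}f(y)\,dy$ never vanishes. The target is
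$$\theta=\frac1{2\pi}\int g^*(t)\,\psi^*(-t)\,dt .$$
As in [BC, §2.1], we identify the functional $\langle\psi,g\rangle$ with this Parseval form. We assume that $\psi$ is real, $\psi^*$ is locally bounded, and $g^*\psi^*\in L^1$. This covers assumption (5) of [BC], as well as values of $g$ and its derivatives at a point.

Put $u(t)=\psi^*(-t)/f^*(t)$ and $C_\varepsilon=\int|f^*|$. For $0\le m\le j$, let $I_{j,m}=\{t:\pi m\le|t|\le\pi j\}$ and define
$$\hat\theta_m=\frac1{2\pi n}\sum_{i=1}^n\int_{|t|\le\pi m}e^{itZ_i}u(t)\,dt,\qquad B_m=\frac1{2\pi}\int_{|t|\ge\pi m}|g^*\psi^*|,$$
$$c_{j,m}=\frac1{2\pi n}\int_{I_{j,m}}|u|,\qquad \sigma_{j,m}^2=\frac1{2\pi n}\min\Big\{C_\varepsilon\int_{I_{j,m}}|u|^2,\ \Big(\int_{I_{j,m}}|u|\Big)^2\Big\}.$$
If $C_\varepsilon=\infty$, the minimum means its second entry. Write $c_j=c_{j,0}$ and $\sigma_j=\sigma_{j,0}$.

Fix a nonempty finite or countable set $\mathcal M\subset[0,\infty)$, arbitrary weights $x_m\ge0$, and $\kappa\ge4$. Set
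$$H(j,m)=\kappa\,(x_j\sigma_{j,m}^2+x_j^2c_{j,m}^2),\qquad \operatorname{pen}(j)=H(j,0),$$
$$Q(m)=\sup_{j\in\mathcal M,\ j\ge m}\big[(\hat\theta_j-\hat\theta_m)^2-H(j,m)\big]+\operatorname{pen}(m).$$
Let $\hat m\in\mathcal M$ be any measurable choice with $Q(\hat m)\le\inf_{\mathcal M}Q+1/n$.

**Theorem 1.** *For every $m\in\mathcal M$,*
$$\mathbb E(\hat\theta_{\hat m}-\theta)^2\le 10B_m^2+5\operatorname{pen}(m)+48\sum_{j\in\mathcal M,\ j\ge m}e^{-x_j}(\sigma_j^2+c_j^2)+\frac2n .$$

The estimator of [BC, (17)–(19)] is the case $\mathcal M\subset\mathbb N$ and $\kappa=4(1+1/\mathrm a)$ with $\mathrm a>0$. Their Theorem 3.1 states that
$$\mathbb E(\hat\theta_{\hat m}-\theta)^2\le C(\mathrm a)\inf_{m\in\mathcal M}\big\{(2\pi B_m)^2+\operatorname{pen}(m)\big\}+C(\mathrm a)\sum_{m\in\mathcal M}e^{-x_m}\omega_m^2+\frac{C'}n,$$
where $\omega_m^2=\sigma_m^2\vee c_m+2(\sigma_m^2\vee c_m)^2$. Since $\sigma_m^2+c_m^2\le\omega_m^2$, Theorem 1 gives this with $C(\mathrm a)=48$ and $C'=2$ for every $\mathrm a$. Their hypotheses $\int|u|=\int|u|^2=\infty$ are not needed.

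## 2. Earlier proofs and what is new

The proof in [BC, §5.2] follows Laurent, Ludeña and Prieur [LLP]. It introduces a theoretical criterion with near-minimizer $m_{\rm opt}$, and treats the events $\hat m\le m_{\rm opt}$ and $\hat m>m_{\rm opt}$ separately. It applies Bernstein's inequality to two families of sums, then combines and integrates the tail bounds. Two passages are deferred to [LLP].

The shortest related arguments I know concern selection rules of Goldenshluger–Lepski type [GL].

- Johannes and Schenk [JS, §3] reduce the oracle inequality to a maximal inequality by a short deterministic lemma, assuming a nondecreasing penalty. Brenner Miguel, Comte and Johannes [BCJ] combine a reduction of this kind with Bernstein's inequality for cut-off estimators under multiplicative noise.
- Lacour and Massart [LM, proof of Proposition 1] compare the selected estimator with a fixed one in two lines. They then use concentration for two families, a union bound, and a separate estimate on the exceptional event.

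These arguments do not give the theorem of [BC] as they stand. That theorem allows arbitrary weights, and its criterion subtracts only $H(j,m)$, which can be much smaller than $\operatorname{pen}(j)$. The shortest proof I can assemble from them has three stages: the comparison of [LM], Bernstein's inequality, and an integration of tails.

We keep the comparison, which is Step 1 below. **The simplification is that Lemma 2 replaces both other stages.** Its whole proof is the classical opening step of Bernstein's argument, used at one explicit scale, followed by a pointwise inequality. Nothing is optimized, no tail is inverted or integrated, and no probability of an event appears. The only outside tools are Fourier inversion and Plancherel's formula.

The smaller remainder is also useful. Take $|\psi^*|=1$ and $|f^*(t)|\asymp(1+|t|)^{-\gamma}$ with $\gamma>1$. Use the choices $x_m=(2\gamma+3)\ln m$ and $m\le\sqrt n$ of [BC, §§3, 4.1]. The terms $\sigma_m^4$ then contribute order $n^{\gamma-2}$ to $\sum e^{-x_m}\omega_m^2$. The remainder in Theorem 1 is $O(1/n)$, as that application requires.

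## 3. Proof of Theorem 1

**Lemma 2.** *Let $Y_1,\dots,Y_n$ be independent real variables with $|Y_i|\le c$ and $\sum\mathbb EY_i^2\le\sigma^2/5$. Let $S=\sum(Y_i-\mathbb EY_i)$. For every $x\ge0$,*
$$\mathbb E\big[S^2-2(x\sigma^2+x^2c^2)\big]_+\le6e^{-x}(\sigma^2+c^2).$$

*Proof.* Put $\tau^2=\sigma^2/(1+x)+c^2$. We may assume $\tau>0$. For $|y|\le1$, the exponential series gives $e^{2y}\le1+2y+5y^2$, because $e^2-3<5$. Hence $\mathbb Ee^{\pm2Y_i/\tau}\le\exp(\pm2\mathbb EY_i/\tau+5\mathbb EY_i^2/\tau^2)$, and by independence
$$\mathbb Ee^{\pm2S/\tau}\le e^{\sigma^2/\tau^2}\le e^{1+x}.$$
For $z\ge0$ we have $z^2-2x^2\le2(z-x)_+^2\le e^{2(z-x)}$. Take $z=|S|/\tau$. Since $x^2\tau^2\le x\sigma^2+x^2c^2$, the expectation in the lemma is at most
$$\tau^2e^{-2x}\,\mathbb Ee^{2|S|/\tau}\le2e\,\tau^2e^{-x}\le6e^{-x}(\sigma^2+c^2).\qquad\square$$

Now fix $m\in\mathcal M$.

**Step 1: comparison.** The diagonal term of the supremum is zero, so $Q\ge\operatorname{pen}$. Thus, for $k\le j$ in $\mathcal M$,
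$$(\hat\theta_j-\hat\theta_k)^2\le Q(k)+H(j,k)\le Q(k)+\operatorname{pen}(j)\le Q(k)+Q(j).$$
The two ends are symmetric in $j$ and $k$. Therefore
$$(\hat\theta_{\hat m}-\hat\theta_m)^2\le 2Q(m)+1/n.\tag{1}$$

**Step 2: means and second moments.** For $0\le k\le j$, the difference $\hat\theta_j-\hat\theta_k$ is the sum of the independent real variables
$$Y_i=\frac1{2\pi n}\int_{I_{j,k}}e^{itZ_i}u(t)\,dt .$$
Clearly $|Y_i|\le c_{j,k}$. By Fourier inversion, the density of $Z_1$ is at most $C_\varepsilon/(2\pi)$. Plancherel's formula then gives
$$\sum_i\mathbb EY_i^2\le\min\Big\{\frac{C_\varepsilon}{4\pi^2n}\int_{I_{j,k}}|u|^2,\ nc_{j,k}^2\Big\}=\frac{\sigma_{j,k}^2}{2\pi}\le\frac{\sigma_{j,k}^2}5 .$$
Since $\mathbb Ee^{itZ_1}u(t)=g^*(t)\psi^*(-t)$, we have $|\mathbb E\hat\theta_m-\theta|\le B_m$ and $|\mathbb E(\hat\theta_j-\hat\theta_m)|\le B_m$ for $j\ge m$. Using $\hat\theta_0=0$ and $1\le x_m+e^{-x_m}$, we get
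$$\mathbb E(\hat\theta_m-\theta)^2\le B_m^2+\sigma_m^2\le B_m^2+\tfrac14\operatorname{pen}(m)+e^{-x_m}\sigma_m^2.\tag{2}$$

**Step 3: the mean of the criterion.** For $j>m$, let $S_j$ be $\hat\theta_j-\hat\theta_m$ minus its mean. Then $(\hat\theta_j-\hat\theta_m)^2\le2B_m^2+2S_j^2$. As $\kappa\ge4$,
$$Q(m)\le\operatorname{pen}(m)+2B_m^2+2\sum_{j\in\mathcal M,\ j>m}\big[S_j^2-2(x_j\sigma_{j,m}^2+x_j^2c_{j,m}^2)\big]_+ .$$
By Step 2, Lemma 2 applies to each term. Since $\sigma_{j,m}\le\sigma_j$ and $c_{j,m}\le c_j$,
$$\mathbb EQ(m)\le\operatorname{pen}(m)+2B_m^2+12\sum_{j\in\mathcal M,\ j>m}e^{-x_j}(\sigma_j^2+c_j^2).\tag{3}$$
Finally, (1) gives
$$\mathbb E(\hat\theta_{\hat m}-\theta)^2\le2\,\mathbb E(\hat\theta_m-\theta)^2+4\,\mathbb EQ(m)+2/n .$$
Inserting (2) and (3) proves Theorem 1. $\blacksquare$

## 4. Supplement: optimality at a point

The proof of the main theorem is complete. This section treats its principal application, [BC, Theorem 4.1]. That result is proved there by three separate constructions and a central limit theorem for the log-likelihood ratio. We use one construction and the Cauchy–Schwarz inequality. Our statement differs from the printed one in three respects, listed in §4.4.

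### 4.1 Statement

By translation, it suffices to estimate $\theta=g(0)$. Assume
$$|f^*(t)|\asymp(1+t^2)^{-\gamma/2}e^{-\alpha|t|^\rho},$$
where either $\alpha,\rho>0$ and $\gamma\ge0$, or $\alpha=\rho=0$ and $\gamma>1$. For the lower bounds, assume also that for large $|t|$ the function $f^*$ is $C^1$ and
$$|(f^*)'(t)|\le C|t|^{\rho-1}|f^*(t)|.\tag{4}$$
Laplace, Cauchy and Gaussian noise satisfy these conditions.

For $\lambda=(b,a,r,L)$ with $L>0$, let $\mathcal S_\lambda$ be the set of densities with
$$\|g\|_\lambda^2:=\int|g^*(t)|^2(1+t^2)^be^{2a|t|^r}dt\le2\pi L .$$
Here either $a,r>0$ and $b\ge0$, or $a=r=0$ and $b>1/2$. We assume $r\ge\rho$ throughout. The cases $r<\rho$, where adaptation costs nothing, are attributed in [BC] to earlier work.

For an estimator $\tilde\theta$, write $R_\lambda=\sup_{g\in\mathcal S_\lambda}\mathbb E_g(\tilde\theta-g(0))^2$. Define the following functions of $T\ge1$:
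$$w=T^{1-\rho},\qquad s=\min(1,w),\qquad F=T^{-\gamma}e^{-\alpha T^\rho},\qquad W=T^be^{aT^r},$$
$$D=w/W^2,\qquad V=ws/F^2 .$$
At cut-off $T$, the squared bias will be $O(D)$ and the variance $O(V/n)$.

For large $n$, let $T_n$ be the largest root of $nD=V$, and $U_n$ the largest root of $nD=V\ln V$. Put
$$\varphi_{n,\lambda}^2=D(T_n),\qquad\phi_{n,\lambda}^2=D(U_n),\qquad\ell_{n,\lambda}=\ln V(U_n).$$
Call $\lambda'$ *smoother* than $\lambda$ in any of these cases:

- $r'>r$;
- $r'=r=0$ and $b'>b$;
- $r'=r$, $\rho>0$ and $a'>a$.

**Theorem 3.**

1. *The minimax risk satisfies $\inf_{\tilde\theta}R_\lambda\asymp\varphi_{n,\lambda}^2$.*
2. *Take $\mathcal M=\{k^{1/\max(1,\rho)}:k\in\mathbb N\}\cap[1,\sqrt n]$ and $x_m=2\ln(2+V(\pi m))$, which do not depend on $\lambda$. For large $n$, the estimator $\hat\theta_{\hat m}$ has $R_\lambda\le C\phi_{n,\lambda}^2$. This is uniform on compact sets of parameters of either type.*
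3. *If $\lambda'$ is smoother than $\lambda$, then*
$$\liminf_{n\to\infty}\ \inf_{\tilde\theta}\ \max\big\{R_\lambda/\phi_{n,\lambda}^2,\ R_{\lambda'}/\phi_{n,\lambda'}^2\big\}>0 .$$

The lower bounds of [BC] require $\rho\le1$; see their Remark 4.1. I know of no later treatment of the range $r\ge\rho>1$ at this precision.

The rates are as follows.

| Case | $\ell_{n,\lambda}\sim$ | $\varphi_{n,\lambda}^2\asymp$ | $\phi_{n,\lambda}^2/\varphi_{n,\lambda}^2\asymp$ |
|---|---|---|---|
| $r=\rho=0$ | $\frac{2\gamma+1}{2b+2\gamma}\ln n$ | $n^{-(2b-1)/(2b+2\gamma)}$ | $(\ln n)^{(2b-1)/(2b+2\gamma)}$ |
| $r>\rho=0$ | $\frac{2\gamma+1}{r}\ln\ln n$ | $(\ln n)^{(2\gamma+1)/r}/n$ | $\ln\ln n$ |
| $r>\rho>0$ | $2\alpha\big(\frac{\ln n}{2a}\big)^{\rho/r}$ | $V(T_n)/n$ | $(\ln n)^{\rho/r}$ |
| $r=\rho>0$ | $\frac{\alpha}{a+\alpha}\ln n$ | $V(T_n)/n$ | $(\ln n)^{a/(a+\alpha)}$ |

The first row is a direct computation. When $r>0$, both roots satisfy $2aT^r+2\alpha T^\rho=\ln n+O(\ln\ln n)$. This gives $T_n\sim U_n$, the second row, and the remaining values of $\ell_{n,\lambda}$. In the third row it also gives $T_n^\rho-U_n^\rho\to0$, so $V(T_n)\sim V(U_n)$. In the last row $D^\alpha V^a$ is a power of $T$, so $\varphi^{2\alpha}(n\varphi^2)^a\sim\phi^{2\alpha}(n\phi^2/\ell)^a$.

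### 4.2 Lower bounds

The next lemma bounds a $\chi^2$ distance using a heavy-tailed base density and Plancherel's formula, as in Fan [F] and Butucea–Tsybakov [BT]. Its last step is the constrained-risk argument of Brown and Low [BL]. To reach $\rho>1$, we spread the base density over the width $1/s$ of the perturbation. Widely spread base densities also occur in lower bounds for normal mixtures [K].

**Lemma 4.** *Fix $\lambda$ and $\lambda'$, and let $D$ refer to $\lambda$. There are $c_*,C_*>0$ such that, for all large $T$, all $0<\delta\le\sqrt{c_*D(T)}$, all $n$ and every estimator,*
$$\frac{\delta}{3\pi}\le R_\lambda^{1/2}+R_{\lambda'}^{1/2}\exp\big(C_*n\delta^2/V(T)\big).$$

*Proof.* Let $K(y)=2(y-\sin y)/(\pi y^3)$, the inverse Fourier transform of $(1-|t|)_+^2$. It is a probability density with $K(y)\asymp(1+y^2)^{-1}$ and $K(0)=1/(3\pi)$. For a small fixed $\eta\in(0,1]$, set
$$g_0(y)=\eta sK(\eta sy),\qquad h(y)=\delta K(wy/4)\cos\big((T-w/4)y\big),\qquad g_1=g_0+h .$$
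Below, $c$ and $C$ are positive constants independent of $T,\delta,n$.

The function $h^*$ is Lipschitz and supported on $J=\{T-w/2\le|t|\le T\}$, a set of measure $w$. On $J$ we have $|t|\ge T/2$ and $T^\rho-|t|^\rho\le C$. Hence, almost everywhere on $J$,
$$|h^*|\le C\delta/w,\qquad|(h^*)'|\le C\delta/w^2,\qquad|f^*|\le CF,\qquad|(f^*)'|\le CF/w.\tag{5}$$

*Both functions are densities.* We have $\int h=h^*(0)=0$. Since $s\le w$,
$$g_0(y)\ge\frac{cs}{1+s^2y^2},\qquad|h(y)|\le\frac{C\delta}{1+s^2y^2}.$$
Also $D(T)=o(s^2)$, so $|h|\le g_0$ for large $T$.

*They lie in the right classes.* The function $g_0^*$ is bounded by $1$ and supported in $[-\eta,\eta]$. So $\|g_0\|_\lambda^2$ and $\|g_0\|_{\lambda'}^2$ are $O(\eta)$, uniformly in $T$. By (5), $\|h\|_\lambda^2\le C\delta^2W^2/w\le Cc_*$. Small $\eta$ and $c_*$ therefore give $g_0\in\mathcal S_{\lambda'}$ and $g_1\in\mathcal S_\lambda$.

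*The observed laws are close.* Restrict the convolution to a fixed bounded interval of $f$-mass at least $1/2$. This shows that $(g_0\star f)(y)\ge cs/(1+s^2y^2)$. By Plancherel's formula, (5) and $s\le w$,
$$\chi^2:=\int\frac{(h\star f)^2}{g_0\star f}\le\frac Cs\int_J\Big(|h^*f^*|^2+s^2|(h^*f^*)'|^2\Big)\le\frac{C\delta^2F^2}{sw}=\frac{C\delta^2}{V(T)} .$$

*Conclusion.* The likelihood ratio of the sample has second moment $(1+\chi^2)^n$ under $g_0$. The triangle and Cauchy–Schwarz inequalities give
$$\frac\delta{3\pi}=g_1(0)-g_0(0)\le\mathbb E_{g_1}|\tilde\theta-g_1(0)|+\mathbb E_{g_1}|\tilde\theta-g_0(0)|\le R_\lambda^{1/2}+R_{\lambda'}^{1/2}(1+\chi^2)^{n/2}.\qquad\square$$

*Proof of the lower bound in part 1.* Take $\lambda'=\lambda$, $T=T_n$ and $\delta^2=c_*\varphi_{n,\lambda}^2$. The exponent in Lemma 4 is then the constant $C_*c_*$. $\square$

*Proof of part 3.* Write $\ell=\ell_{n,\lambda}$. By the table, there is $\nu>0$ such that $\ell_{n,\lambda'}\le(1-2\nu)\ell$ for large $n$. We have $n\phi_{n,\lambda}^2=\ell e^{\ell}$, and likewise for $\lambda'$. Hence $\phi_{n,\lambda'}\le e^{-\nu\ell}\phi_{n,\lambda}$.

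Apply Lemma 4 with $T=U_n$ and $\delta=\beta\phi_{n,\lambda}$, where $\beta^2=\min(c_*,\nu/C_*)$. The exponent is $C_*\beta^2\ell\le\nu\ell$. Dividing by $\phi_{n,\lambda}$ gives
$$\frac\beta{3\pi}\le\frac{R_\lambda^{1/2}}{\phi_{n,\lambda}}+\frac{R_{\lambda'}^{1/2}}{\phi_{n,\lambda'}}.\qquad\square$$

### 4.3 Upper bounds

Let $T=\pi m\ge1$ and $g\in\mathcal S_\lambda$. The Cauchy–Schwarz inequality and $r\ge\rho$ give
$$B_m^2\le L\int_T^\infty W(t)^{-2}dt\le CT^{1-r}W(T)^{-2}\le CD(T).$$
For $r=0$ the middle step is a direct integration. For $r>0$, substitute $t^r=T^r+v$. In both cases $C$ is uniform on compact parameter sets.

Next, $\int_{-T}^T|f^*|^{-k}\le CwF^{-k}$ for $k=1,2$, by l'Hôpital's rule. Since $w/s\le T$, it follows that
$$\sigma_m^2\le CV(T)/n,\qquad c_m^2\le CTV(T)/n^2 .$$
The first inequality of (2) holds for every real $m\ge0$. Taking $\pi m=T_n$ completes part 1.

For part 2, the sum in Theorem 1 is at most $(C/n)\sum_{m\in\mathcal M}1/V(\pi m)\le C/n$. Write $\ell=\ell_{n,\lambda}$, which tends to infinity uniformly on compact parameter sets. Since $V/D\ge cT^2$, we have $\ell U_n^2\le Cn$, and so $U_n=o(\sqrt n)$.

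Let $m$ be the first point of $\mathcal M$ with $T=\pi m\ge U_n$. Then $T-U_n\le\pi$ and $T^\rho-U_n^\rho\le\pi^\rho$. Hence $V(T)\le CV(U_n)$ and $x_m\le C\ell$. As $B_m$ is nonincreasing in $m$,
$$B_m^2\le CD(U_n)=C\phi_{n,\lambda}^2,\qquad\operatorname{pen}(m)\le C\,\frac{\ell V(U_n)}n\Big(1+\frac{\ell T}n\Big)\le C\phi_{n,\lambda}^2 .$$
Also $1/n\le\phi_{n,\lambda}^2$ for large $n$. Theorem 1 now gives part 2. $\blacksquare$

### 4.4 Comparison with the printed Theorem 4.1

Part 3 gives the lower bound over any parameter box in which $r$ varies, or in which $b$ varies when $r=0$. The proof in [BC] also uses two different smoothness levels. The first two rows of our table agree with their Table 2. For $\rho>0$ there are three differences.

1. The power of $m$ in their $V_m$ contains $+(1-\rho)_+$, where ours contains $-(\rho-1)_+$. These agree at $\rho=1$. For $\rho<1$, the printed expression exceeds the variance bound of their own Proposition 2.1, and their lower-bound computation yields our exponent. With this correction the third row agrees too.
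2. At $r=\rho>0$ they list the loss $\ln n$. Parts 2 and 3 give the smaller loss $(\ln n)^{a/(a+\alpha)}$. Their supremum over a box in which $r$ varies is unaffected, since part 3 can be applied at a point with $r>\rho$.
3. Their conditions (21)–(22) are used in their proof as bounds on $(f^*)'$. Read this way, they coincide with (4) when $\rho=0$ or $\gamma=0$, the cases for which their computations are written. When both $\rho$ and $\gamma$ are positive, (4) keeps a factor $|t|^{-\gamma}$ that (22) omits. I do not prove the lower bound without that factor.

None of these qualifications concerns Theorem 1.

## References

[BC] C. Butucea and F. Comte, Adaptive estimation of linear functionals in the convolution model and applications. *Bernoulli* 15 (2009), 69–98. arXiv:0902.1443.

[BCJ] S. Brenner Miguel, F. Comte and J. Johannes, Linear functional estimation under multiplicative measurement errors. arXiv:2111.14920.

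[BL] L. D. Brown and M. G. Low, A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24 (1996), 2524–2535.

[BT] C. Butucea and A. B. Tsybakov, Sharp optimality for density deconvolution with dominating bias. arXiv:math/0409471.

[F] J. Fan, On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* 19 (1991), 1257–1272.

[GL] A. Goldenshluger and O. Lepski, Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39 (2011), 1608–1632.

[JS] J. Johannes and R. Schenk, Adaptive estimation of linear functionals in functional linear models. arXiv:1112.2855.

[K] A. K. H. Kim, Minimax bounds for estimation of normal mixtures. *Bernoulli* 20 (2014), 1802–1818.

[LLP] B. Laurent, C. Ludeña and C. Prieur, Adaptive estimation of linear functionals by model selection. *Electron. J. Stat.* 2 (2008), 993–1020. arXiv:0710.1688.

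[LM] C. Lacour and P. Massart, Minimal penalty for Goldenshluger–Lepski method. arXiv:1503.00946.
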